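\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Separation of variables at degenerate singularities\\ of analytic integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Vey--Eliasson normal form to degenerate equilibria of analytic integrable systems, in every dimension and with no assumption on the Hessians, which may all vanish. When the Hamiltonian has an isolated complex critical point, each first integral determines a linear operator on the tangent space. These operators are independent and diagonalizable if and only if the variables separate in suitable Darboux coordinates, and the symplectic classification then reduces to one degree of freedom. The condition is automatic when the integrals begin with independent forms of a common degree $k\ge3$ whose span contains a nonsingular form. In dimension four the bifurcation diagram has at most two tangent lines at such an equilibrium, and two tangent lines force separation. Compact fibers with singular points of focus type, degenerate or not, have Kodaira type $\mathrm I_k$, II, III or IV.
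\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a symplectic normal form for an analytic integrable system $F=(f_1,\dots,f_n)$ on a $2n$-manifold near a degenerate equilibrium.

An equilibrium is \emph{non-degenerate} if the Hessians of the $f_i$ span a Cartan subalgebra of $\mathfrak{sp}(2n)$. In that case the $f_i$ are functions of $n$ commuting quadratic forms in suitable Darboux coordinates. This is due to R\"ussmann \cite{Ru} and Vey \cite{Ve} for analytic systems and to Eliasson \cite{El} for smooth ones. It is the starting point of the symplectic theory of singular fibers, and in particular of the classification of focus-focus fibers by V\~u Ng\d{o}c \cite{VN} and Pelayo--Tang \cite{PT}.

Finding counterparts for degenerate singularities is a standing problem; see \cite[Section 2]{BMMT} and the survey \cite{Z2}. There is a good theory in one degree of freedom \cite{CdV,G1}, and for singularities that reduce to it because they have corank one or a torus symmetry \cite{BGK,Ku,vdM}. There is also a deformation theory of Lagrangian singularities \cite{SvS,G2}. The theorems of Ito \cite{It} and Zung \cite{Z1} give a convergent Birkhoff normal form, but this imposes no condition when the quadratic parts vanish. To our knowledge no normal form was available in that situation for $n\ge2$.

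We replace the Hessians by a different linear object. Suppose that a linear combination $H$ of the $f_i$ has an isolated complex critical point at the equilibrium. Then every first integral $f$ satisfies $X_f=RX_H$ for an analytic field of operators $R$ that are self-adjoint for the symplectic form. The value $W(f)=R(0)$ depends only on $f$ and $H$. We call the equilibrium \emph{semisimple} if $W(f_1),\dots,W(f_n)$ are linearly independent and diagonalizable. If $H$ is a Morse function, this is non-degeneracy.

The main theorem (Theorem \ref{main}) says that an equilibrium is semisimple exactly when, in suitable complex Darboux coordinates and after a linear change of the integrals,
\begin{equation}\label{intro}
 f_i=P_i(x_i,y_i,f_1,\dots,f_{i-1},f_{i+1},\dots,f_n),\qquad i=1,\dots,n,
\end{equation}
where each $P_i$ unfolds an isolated plane curve singularity. Thus the nearby fibers are locally products of $n$ plane curves, and the Hamilton--Jacobi equation is solved by separation of variables. The $P_i$, up to area-preserving changes of $(x_i,y_i)$, are complete invariants, and every collection of isolated plane curve singularities occurs. The normal form respects real structures and holds in families. Vey's theorem is the case of $n$ nodes.

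There are three consequences whose statements do not need the operators $W$.
\begin{itemize}
\item If the $f_i$ begin with linearly independent forms of the same degree $k\ge3$, and some combination of these forms is nonsingular, then the variables separate (Corollary \ref{degree}). This is an analogue of Vey's theorem in each higher degree.
\item If $n=2$ and $H$ is as above, the complex bifurcation diagram has at most two tangent lines at the equilibrium. If it has two, the variables separate (Corollary \ref{two}).
\item If these two lines are not real, the point is a possibly degenerate focus-focus point. Besides the pinched tori of \cite{VN,PT}, such points give at most three topological types of compact fibers, and a neighborhood of one of these new fibers is determined by the germ at its singular point (Corollary \ref{kodaira}).
\end{itemize}

Relations such as \eqref{intro} are separation relations in the sense of Jacobi and Sklyanin \cite{Sk}. In bi-Hamiltonian geometry they are derived from a given recursion operator with vanishing Nijenhuis torsion \cite{FP}. Here no such structure is given. The field $R$ comes from the division lemma of de Rham and Saito \cite{Sa}, and its eigendistributions need not be integrable. We construct the separating coordinates by a recursion inspired by Malgrange's proof of the singular Frobenius theorem \cite{Mal}, and we use his method for proving convergence. We do not treat $C^\infty$ systems, and we do not classify equilibria that are not semisimple.

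\section{Preliminaries}

\subsection{Equilibria of finite multiplicity}

We work with holomorphic germs at $0\in(\C^{2n},\omega)$, where $n\ge2$, and define $X_f$ by $\iota_{X_f}\omega=-df$. A \emph{system} is an $n$-tuple $F=(f_1,\dots,f_n)$ of Poisson commuting germs with $F(0)=0$. The origin is an \emph{equilibrium of finite multiplicity} if it is an isolated critical point of some linear combination $H$ of the $f_i$. For a real analytic system we take $H$ real and apply the definitions to the complexification.

We also consider deformations $F(z,\tau)$, $\tau\in(\C^r,0)$, whose components commute for each $\tau$. Hypotheses are then imposed only at $\tau=0$. We put $\cO=\C\{z,\tau\}$. The symbols $\Theta$, $\Omega^p$ and $d$ denote vector fields, forms and the differential in the variables $z$ only, and $\tau$ is usually omitted.

Let $J\subset\cO$ be generated by the components of $X_H$. This ideal has height $2n$, so any $2n$ generators form a regular sequence, in any order. We use two facts about regular sequences \cite[\S16]{Mat}.
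\begin{itemize}
\item[(K)] The Koszul complex is exact in positive degrees. In particular, if $a,b$ is regular and $a\beta=b\alpha$, then $(\alpha,\beta)$ is a multiple of $(a,b)$.
\item[(Q)] The ring $\bigoplus_m J^m/J^{m+1}$ is the polynomial ring over $\cO/J$ on the generators.
\end{itemize}
After dividing $\cO$ by some of the generators, both facts hold for the remaining ones.

\subsection{The operators attached to first integrals}

An operator $R$ is \emph{self-adjoint} if $\omega(Ru,v)=\omega(u,Rv)$, or equivalently if $\omega(R\,\cdot,\cdot)$ is a $2$-form. Its generalized eigenspaces are pairwise $\omega$-orthogonal, hence symplectic. On a symplectic plane every self-adjoint operator is a scalar.

\begin{lemma}\label{operator}
Let $H$ have an isolated critical point at $0$.
\begin{enumerate}
\item If $\{H,f\}=0$, then $X_f=R_fX_H$ for a self-adjoint endomorphism $R_f$ of $\Theta$. The operator $W(f)=R_f(0)$ is independent of the choice of $R_f$, and linear in $f$.
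\item If $H,f,g$ commute pairwise, then $[R_f,R_g]\equiv0\pmod J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=X_H$. Since $\iota_vdf=0$, fact (K) gives $\alpha\in\Omega^2$ with $\iota_v\alpha=-df$. Define $R_f$ by $\alpha=\omega(R_f\,\cdot,\cdot)$. Again by (K), two choices of $\alpha$ differ by $\iota_v\gamma$ with $\gamma\in\Omega^3$, and this vanishes at $0$.

For (2), the identity $\omega(R_fv,R_gv)=0$ is a quadratic relation among the components of $v$. By (Q), the symmetric part of $\omega(R_f\,\cdot,R_g\,\cdot)$ has coefficients in $J$. That symmetric part is $\frac12\omega(\cdot,[R_f,R_g]\,\cdot)$.
\end{proof}

In particular every $df_i$ has coefficients in $J$, so $dF(0)=0$.

\begin{definition}
An equilibrium of finite multiplicity is \emph{semisimple} if, for some choice of $H$, the operators $W(f_1),\dots,W(f_n)$ are linearly independent and diagonalizable.
\end{definition}

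These operators commute. Their joint eigenspaces are symplectic, so there are at most $n$ of them, and linear independence forces exactly $n$. Thus $\C^{2n}=V_1\oplus\dots\oplus V_n$ is an orthogonal sum of symplectic planes. After a linear change of the integrals,
\begin{equation}\label{projections}
 W(f_i)\text{ is the projection onto }V_i .
\end{equation}

\subsection{Local normal forms}

Write $z_i=(x_i,y_i)$ and $\omega_0=\sum dx_i\wedge dy_i$. For $t\in\C^n$, let $\hat t_i$ be $t$ with its $i$-th entry omitted.

\begin{definition}\label{model}
\emph{Separation data} are germs $P_i(z_i,\hat t_i)$, $1\le i\le n$, such that $P_i$ and its first derivatives in $z_i$ and $\hat t_i$ vanish at $0$, and $P_i(\cdot,0)$ has an isolated critical point. The \emph{separated system} $F_P$ on $(\C^{2n},\omega_0)$ is the solution $t=F_P(z)$ of the equations
\[
 t_i=P_i(z_i,\hat t_i),\qquad i=1,\dots,n,
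\]
given by the implicit function theorem.
\end{definition}

\begin{lemma}\label{converse}
The components of $F_P$ commute and are functionally independent, and the origin is a semisimple equilibrium.
\end{lemma}

\begin{proof}
Let $\xi_i=d_{z_i}P_i$, evaluated at $t=F_P(z)$. Differentiating the equations gives $df_j=\sum_iA_{ji}\xi_i$ with $A(0)=I$. The forms $\xi_i$ are nonzero and involve different pairs of Darboux coordinates. This gives commutation and independence.

For $H=\sum f_j$ we have $dH=\sum u_i\xi_i$ with $u_i(0)=1$. On the critical set of $H$ all $\xi_i$ vanish, so $F_P$ vanishes there too. Each $z_i$ is then critical for $P_i(\cdot,0)$, so $z=0$. Finally, we may take $R_{f_j}$ to be multiplication by $A_{ji}/u_i$ on the $i$-th coordinate plane. This gives \eqref{projections}.
\end{proof}

Separated systems need not be direct products. For example, the bifurcation diagram for $P_1=x_1^3+y_1^3+t_2x_1$ and $P_2=x_2^3+y_2^3+t_1x_2$ consists of two cuspidal curves.

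We will use the following form of Moser's argument.

\begin{lemma}\label{moser}
Let $f_1,\dots,f_n$ be functionally independent and commute for $\omega$, with $dF(0)=0$. Let $\omega'=\omega+\sum dc_j\wedge df_j$, where $c_j\in\cO$. Then there is a germ of diffeomorphism $\varphi$ with $\varphi^*\omega'=\omega$ and $F\circ\varphi=F$.
\end{lemma}

\begin{proof}
The forms $\omega^s=\omega+s\sum dc_j\wedge df_j$ agree at $0$ and vanish on the regular fibers. So they are symplectic, and the $f_j$ commute for each of them. Let $X^s_j$ be the Hamiltonian field of $f_j$ for $\omega^s$. The field $Y_s=\sum c_jX^s_j$ vanishes at $0$, annihilates $F$, and satisfies $d\iota_{Y_s}\omega^s=-\partial_s\omega^s$. Take its time-one map.
\end{proof}

\section{Symplectic classification theorem}

\subsection{Main theorem}

Separation data $P$ and $P'$ are \emph{equivalent} if for each $i$ there is a germ $\psi_i(z_i,\hat t_i)$, with $\psi_i(0,0)=0$ and preserving $dx_i\wedge dy_i$ for each $\hat t_i$, such that
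\[
 P_i'(\psi_i(z_i,\hat t_i),\hat t_i)=P_i(z_i,\hat t_i).
\]

\begin{theorem}[Main Theorem]\label{main}
Let $F$ be a system on $(\C^{2n},\omega)$.
\begin{enumerate}
\item \emph{Existence.} The origin is a semisimple equilibrium if and only if there are separation data $P$, a matrix $G\in GL(n,\C)$, and a germ of symplectomorphism $\varphi\colon(\C^{2n},\omega,0)\to(\C^{2n},\omega_0,0)$ such that $G\circ F=F_P\circ\varphi$.
\item \emph{Uniqueness.} There is a germ of symplectomorphism $\varphi$ fixing $0$ with $F_{P'}\circ\varphi=F_P$ if and only if $P$ and $P'$ are equivalent.
\item \emph{Deformations.} Every deformation of a semisimple equilibrium has the form in \textup{(1)}, with $P$ and $\varphi$ analytic in the parameters.
\item \emph{Reality.} If $F$ and $\omega$ are real, the normal form can be chosen so that complex conjugation takes $x_i$, $y_i$, $(G\circ F)_i$ and $P_i$ to the corresponding objects of index $\bar\imath$, for an involution $i\mapsto\bar\imath$ of $\{1,\dots,n\}$.
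\end{enumerate}
\end{theorem}

In (4), an index with $i=\bar\imath$ gives a real degree of freedom. A pair $i\ne\bar\imath$ gives two degrees of freedom and generalizes a focus-focus block.

\begin{remark}
If every $P_i(\cdot,0)$ is Morse, the isochore Morse lemma with parameters \cite{G1} makes $P_i$ equivalent to a function of $x_iy_i$ and $\hat t_i$. This recovers Vey's theorem.

Part (3) also covers singular points of positive rank $r$. At such a point, take $r$ of the integrals as Darboux momenta. The other integrals form a family of systems with $n-r$ degrees of freedom, parametrized by these momenta, and the theorem applies whenever its central member is semisimple.
\end{remark}

\subsection{Corollaries of the main theorem}

A homogeneous form is \emph{nonsingular} if $0$ is its only complex critical point.

\begin{corollary}\label{degree}
Let $k\ge3$. Suppose that $f_i=p_i+O(|z|^{k+1})$, where $p_1,\dots,p_n$ are linearly independent forms of degree $k$ whose span contains a nonsingular form. Then the origin is semisimple, so the variables separate.
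\end{corollary}

\begin{proof}
Choose $H$ with nonsingular leading form $h$. Its critical point is isolated. The lowest terms of $df_i=dH\circ R_{f_i}$ give $dp_i=dh\circ W(f_i)$, so the $W(f_i)$ are independent.

Diagonalizability follows from a standard argument on the center of a form \cite{Ha}. Let $T$ be the symmetric $k$-linear form of $h$, and let $W=W(f_i)$. Since $dh\circ W$ is closed, $T(Wu,v,\dots)=T(u,Wv,\dots)$. Every polynomial in $W$ has the same property. If $W$ were not diagonalizable, some polynomial $N$ in $W$ would satisfy $N\ne0$ and $N^2=0$. For $u=Nv\ne0$ we would get $T(u,u,\dots)=T(N^2v,v,\dots)=0$. As $k\ge3$, this makes $u$ a critical point of $h$, a contradiction.
\end{proof}

Now let $n=2$. A \emph{singular direction} is a line in $\C^2$ that is a limit of images of $dF$ at complex points of rank one tending to $0$. Every tangent line at $0$ to the image of an arc of singular points through $0$ is a singular direction.

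\begin{corollary}\label{two}
In dimension four, an equilibrium of finite multiplicity has at most two singular directions. It has two if and only if the variables separate as in Theorem \ref{main}.
\end{corollary}

\begin{proof}
Write $F=(H,f)$. At a point $z$ of rank one, $X_H(z)\ne0$ and $X_f=\lambda X_H$. So $\lambda$ is an eigenvalue of $R_f(z)$, and $(1,\lambda)$ spans the image of $dF(z)$. Hence the slope of any singular direction is an eigenvalue of $W(f)$.

A self-adjoint operator on $\C^4$ has at most two eigenvalues. If it has two, it is diagonalizable and independent of $W(H)=\mathrm{id}$, so the origin is semisimple. Conversely, for $F_P$ the two coordinate axes are singular directions. They are the images of $dF_P$ at the points $(z_1,0)$ and $(0,z_2)$ of the punctured zero fiber.
\end{proof}

\begin{remark}
A single direction can occur. An example is the Hamiltonian Hopf singularity $H=x_1y_2-x_2y_1$, $f=y_1^2+y_2^2+(x_1^2+x_2^2)^2$, for which $W(f)$ is nilpotent.

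Finite multiplicity cannot be dropped. Let $Q(x_1,x_2)$ be a product of $m\ge3$ pairwise non-proportional linear forms, and put
\[
 f_i=Q\,y_i-\frac1{m-1}\,\frac{\partial Q}{\partial x_i}\,(x_1y_1+x_2y_2),\qquad i=1,2.
\]
These functions commute, being the momenta conjugate to $x_1/Q$ and $x_2/Q$. At points with $y=0$, $x\ne0$ and $Q(x)=0$, the image of $dF$ is spanned by $\nabla Q(x)$. This gives $m$ singular directions.
\end{remark}

A real equilibrium of finite multiplicity in dimension four has \emph{focus type} if it has a non-real singular direction, and hence two conjugate ones.

\begin{corollary}\label{kodaira}
Let $F\colon M^4\to\R^2$ be a real analytic integrable system that is proper onto its image and has connected fibers. Let $\cF=F^{-1}(0)$ be a singular fiber all of whose singular points are equilibria of focus type. Then one of the following holds.
\begin{enumerate}
\item All these points are non-degenerate, and $\cF$ is a torus with $k\ge1$ pinches, of type $\mathrm I_k$.
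\item There is exactly one singular point. Near it $\cF$ is a complex plane curve with a singularity $A_2$, $A_3$ or $D_4$. The fiber is a bouquet of one, two or three spheres, as in Kodaira's types \textup{II, III, IV} \cite{Ko}.
\end{enumerate}
For two fibers of the second kind, every $F$-preserving symplectomorphism between the germs at the singular points extends to saturated neighborhoods of the fibers.
\end{corollary}

\begin{proof}
Near a point of focus type $R_f$ has no real eigenvalue, so the point is an isolated real singular point. Thus $\cF$ has finitely many singular points $m_j$, and the nearby fibers are tori.

By Theorem \ref{main}(4), after a linear identification $\R^2=\C$, the fiber over $t$ is given near $m_j$ by an equation $P(x,y,\bar t)=t$ in $\C^2$. A small ball $B_j$ therefore meets a nearby torus in the Milnor fiber $\Sigma_j$ of a plane curve singularity. Its genus is $g=\delta-r+1$, where $r$ is the number of branches and $\delta$ is the delta invariant \cite[\S10]{Mi}. Since $\Sigma_j$ embeds in a torus, $g\le1$.

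If the curve has multiplicity $\nu$, then $r\le\nu$ and $\delta\ge\nu(\nu-1)/2$. So $\nu\le3$, and $\nu=3$ forces $r=\delta=3$, which is $D_4$. If $\nu=2$, the singularity is $A_\mu$ with $g=\lfloor\mu/2\rfloor$. The possibilities are therefore $A_1$, of genus zero, and $A_2,A_3,D_4$, of genus one.

A point of type $A_1$ is a non-degenerate focus-focus point. The core of its annulus $\Sigma_j$ is an orbit of the local circle action, so it is essential in the torus. If some $\Sigma_j$ has genus one, its complement in the torus consists of $r$ discs. These discs contain neither an essential annulus nor a surface of genus one, so there is no other singular point. Outside $B_j$ the fiber $\cF$ is diffeomorphic to the nearby fibers, which gives (2).

For the last statement, let $\Psi$ be the Hamiltonian $\R^2$-action. Let $N$ be the intersection of the ball with $F^{-1}(U)$, for a small disc $U$. The orbits in $F^{-1}(U)$ are the tori, $r$ planes, and the fixed point. Each meets $N$ in a connected set. The stabilizer of each two-dimensional orbit is generated by the periods of loops in $N$, because $\Sigma_j$ carries the first homology of the torus.

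Let $\varphi$ be the given isomorphism, and shrink $N$ so that $\varphi$ is defined on it. The same description applies to $\varphi(N)$. Suppose that $\Psi_sp=q$ with $p,q\in N$ not fixed. Then $s$ is the sum of the time displacement along a path in $N$ from $p$ to $q$ and periods of loops in $N$. The map $\varphi$ preserves all of these, so $\Psi'_s\varphi(p)=\varphi(q)$. Hence $\Psi_sp\mapsto\Psi'_s\varphi(p)$ is a well-defined symplectic extension of $\varphi$. Its inverse is constructed in the same way.
\end{proof}

Thus a degenerate fiber of focus type has no invariants beyond those of its singular point. For pinched tori the situation is the opposite: the local germs are all isomorphic up to a change of the base, and the Taylor series of \cite{VN,PT} record how they are glued.

\section{Proof of uniqueness}\label{uniqueness}

We prove Theorem \ref{main}(2). Suppose that the maps $\psi_i$ give an equivalence. Define $\varphi$ by $z_i\mapsto\psi_i(z_i,\hat t_i)$ with $t=F_P(z)$. It is a local diffeomorphism, since $dF_P(0)=0$, and $F_{P'}\circ\varphi=F_P$. The Poincar\'e lemma with parameters gives
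\[
 \varphi^*(x_i\,dy_i)=x_i\,dy_i+dS_i+\textstyle\sum_jc_{ij}\,df_j .
\]
Lemma \ref{moser} now corrects $\varphi$ to a symplectomorphism.

For the converse we recover $P_i$ from the system. Put
\begin{equation}\label{curves}
 C_j(t)=\{z_j:P_j(z_j,\hat t_j)=t_j\}.
\end{equation}
The fiber over $t$ is $\prod_jC_j(t)$. At a point of the zero fiber, the corank of $dF_P$ is the number of indices $j$ with $z_j=0$. If $i$ is the only such index, the image of $dF_P$ is the hyperplane $dt_i=0$. An isomorphism therefore takes a point $p$ of this kind to another one, with the same $i$.

Near $p$ the commuting functions $f_j$, $j\ne i$, are independent. Their local symplectic reductions form a family of symplectic surfaces parametrized by $\hat t_i$, and $f_i$ descends to this family. An isomorphism of systems induces an isomorphism of these families that preserves $f_i$.

For $j\ne i$ choose a holomorphic section $s_j(t)\in C_j(t)$ through the $j$-th component of $p$. The slice $\{z_j=s_j(t)\text{ for }j\ne i\}$ has coordinates $(z_i,\hat t_i)$, and it is transverse at $p$ to the orbits of the $X_{f_j}$. With $\hat t_i$ fixed, $s_j$ depends on the single variable $t_i$, so $\omega_0$ restricts to $dx_i\wedge dy_i$. The reduced family is thus $(\C^2,dx_i\wedge dy_i,P_i)$. Hence $P$ and $P'$ are equivalent. \qed

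\section{Proof of existence}\label{existence}

In this section $F$ is a deformation of a semisimple equilibrium, normalized by \eqref{projections}. We first split the module spanned by the $df_j$, then separate the map $F$, and finally normalize $\omega$.

\subsection{Splitting the differentials}

\begin{proposition}\label{split}
There are a basis $\e_1,\e_1',\dots,\e_n,\e_n'$ of $\Omega^1$, generators $a_1,b_1,\dots,a_n,b_n$ of $J$, and a matrix $A$ over $\cO$ with $A(0)=I$, such that
\[
 df_j=\sum_iA_{ji}\xi_i,\qquad \xi_i=a_i\e_i+b_i\e_i',
\]
and $\e_i(0),\e_i'(0)$ vanish on $V_l$ for $l\ne i$.
\end{proposition}

\begin{proof}
We use $\omega$ to work with vector fields instead of forms. For each $m\ge2$ we construct
\begin{itemize}
\item fields $Y_j=\sum_lB_{jl}X_{f_l}$ with $B(0)=I$,
\item a basis $(e_j,e_j')_j$ of $\Theta$ that is symplectic modulo $J$, with $e_j(0),e_j'(0)\in V_j$,
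\item generators $(a_j,b_j)_j$ of $J$,
\end{itemize}
such that
\begin{equation}\label{approx}
 Y_j\equiv a_je_j+b_je_j'\pmod{J^m\Theta}.
\end{equation}

\emph{The case $m=2$.} Choose distinct numbers $\lambda_j$ and put $R=\sum\lambda_jR_{f_j}$. Let $\pi_j$ be the spectral projection of $R$ for the eigenvalues near $\lambda_j$. The $\pi_j$ are holomorphic and self-adjoint, so their images are orthogonal symplectic subbundles of rank two. Choose symplectic frames $e_j,e_j'$ of these subbundles and write $\pi_jX_H=a_je_j+b_je_j'$.

By Lemma \ref{operator}(2), each $R_{f_l}$ commutes modulo $J$ with $R$, hence with every $\pi_j$. The self-adjoint block $\pi_jR_{f_l}\pi_j$ equals $r_{lj}\pi_j$ for some $r_{lj}\in\cO$, and $r(0)=I$. Thus $X_{f_l}\equiv\sum_jr_{lj}\pi_jX_H$ modulo $J^2\Theta$. Take $B=r^{-1}$.

\emph{From $m$ to $m+1$.} Put $I_j=(a_j,b_j)$ and write
\[
 Y_j=a_je_j+b_je_j'+\sum_i(\alpha_{ji}e_i+\beta_{ji}e_i'),\qquad \alpha_{ji},\beta_{ji}\in J^m .
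\]
Since the $f_l$ commute, $\omega(Y_i,Y_j)=0$. For $i\ne j$ this gives
\[
 a_i\beta_{ji}-b_i\alpha_{ji}\in I_j+J^{m+2},
\]
where we used $2m\ge m+2$. By (Q) for $\cO/I_j$, this is a relation in a polynomial ring having $a_i,b_i$ among its variables. So there is $c_{ji}\in J^{m-1}$ with
\[
 (\alpha_{ji},\beta_{ji})\equiv c_{ji}(a_i,b_i)\pmod{I_j+J^{m+1}}.
\]
Both sides have entries in $J^m$. By (Q) for $\cO$, the congruence therefore holds modulo $I_jJ^{m-1}+J^{m+1}$. It follows that, for some $\eta_j,\eta_j'\in J^{m-1}\Theta$,
\[
 Y_j-\sum_{i\ne j}c_{ji}Y_i\equiv(a_j+\alpha_{jj})(e_j+\eta_j)+(b_j+\beta_{jj})(e_j'+\eta_j')\pmod{J^{m+1}\Theta}.
\]
The products we neglected lie in $J^{2m-1}\Theta\subset J^{m+1}\Theta$. This is \eqref{approx} for $m+1$.

All corrections in this step lie in $J^{m-1}$. The construction thus converges to a formal solution of the equations
\[
 \textstyle\sum_lB_{jl}X_{f_l}=a_je_j+b_je_j',\qquad j=1,\dots,n.
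\]
These are polynomial equations over $\cO$ in the entries of $B,a,b,e,e'$. Artin's theorem \cite{Ar} states that a formal solution of analytic equations agrees to any given order with a convergent solution. Take one with the same values at $0$. Then $B$ is invertible and $(e_j,e_j')_j$ is a basis, so the $a_j,b_j$ generate $J$.
\end{proof}

\subsection{Separating the momentum map}

\begin{proposition}\label{map}
There are coordinates $z_1,\dots,z_n$, not necessarily symplectic, and separation data $P$ such that $F=F_P$.
\end{proposition}

We construct $z_1$ and $P_1$; the other indices are treated in the same way. We would like $f_1$ to be annihilated by $2n-2$ independent vector fields, but this is false in general. The idea is to extend $f_1$ to a function of $z$ and $\hat t_1$ that has this property for each fixed $\hat t_1$.

Introduce variables $w=(w_2,\dots,w_n)$ by $w_j=f_j(z)-t_j$. In the coordinates $(z,w)$, the differential in $z$ at fixed $\hat t_1$ is
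\[
 D=d+\delta,\qquad\delta=\sum_{j\ge2}df_j\wedge\frac{\partial}{\partial w_j},\qquad D^2=0 .
\]
We seek functions $\Phi,p,q$ and forms $\mu,\nu\in\Omega^1$, all depending on $w$, such that
\begin{equation}\label{goal}
 D\Phi=p\,\mu+q\,\nu .
\end{equation}
For these five unknowns a subscript $m$ denotes the part of degree $m$ in $w$.

After multiplying $a_1,b_1$ by a unit, we have $\xi_1=df_1+\sum_{j\ge2}h_j\,df_j$ with $h_j(0)=0$. So \eqref{goal} holds in degree zero with
\begin{equation}\label{initial}
 \Phi_0=f_1,\qquad\Phi_1=\sum_{j\ge2}h_jw_j,\qquad(p_0,q_0,\mu_0,\nu_0)=(a_1,b_1,\e_1,\e_1').
\end{equation}
In degree $m\ge1$ the equation reads
\begin{equation}\label{step}
 \delta\Phi_{m+1}-(p_m\e_1+q_m\e_1'+a_1\mu_m+b_1\nu_m)=\theta_m,
\end{equation}
where
\begin{equation}\label{theta}
 \theta_m=-d\Phi_m+\sum_{0<k<m}(p_k\mu_{m-k}+q_k\nu_{m-k}).
\end{equation}
Put $I_1=(a_1,b_1)$ and $K=\cO\e_1+\cO\e_1'+I_1\Omega^1$. Equation \eqref{step} is solvable exactly when $\theta_m\equiv\delta\Phi_{m+1}$ modulo $K[w]$ for some $\Phi_{m+1}$.

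\begin{lemma}\label{solve}
Any solution of \eqref{step} in degrees less than $m$, with the initial terms \eqref{initial}, extends to degree $m$.
\end{lemma}

\begin{proof}
\emph{The right side is closed.} Let $\Phi$ be the sum of the known terms, of degree at most $m$. Let $p,q,\mu,\nu$ be the sums of the known terms, of degree less than $m$. Then $\theta=p\mu+q\nu-D\Phi$ equals $\theta_m$ up to terms of higher degree. Applying $D$ gives
\[
 \mu\wedge\nu\wedge D\theta=\mu\wedge\nu\wedge(p\,D\mu+q\,D\nu).
\]
The left side has order at least $m-1$ in $w$, and its part of degree $m-1$ is $\e_1\wedge\e_1'\wedge\delta\theta_m$.

If a function $up+vq$ has order at least $m-1$, its part of degree $m-1$ lies in $I_1[w]$. Indeed, if $(u,v)$ has smaller order, its lowest part is a relation between $a_1$ and $b_1$. By (K) that part is $c\,(b_1,-a_1)$. Subtracting $c\,(q,-p)$ raises the order of $(u,v)$ and leaves $up+vq$ unchanged, and we can repeat this. We conclude that
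\begin{equation}\label{closed}
 \e_1\wedge\e_1'\wedge\delta\theta_m\equiv0\pmod{I_1}.
\end{equation}

\emph{The right side is exact.} We work over $\cO/I_1$, in the exterior algebra of the free module
\[
 \Omega^1/K=\bigoplus_{k\ge2}E_k,\qquad E_k=(\cO/I_1)\e_k\oplus(\cO/I_1)\e_k' .
\]
There $\delta=\sum_{k\ge2}\xi_k\wedge\partial_k$, where $\partial_k=\sum_{j\ge2}A_{jk}\,\partial/\partial w_j$. The matrix $(A_{jk})_{j,k\ge2}$ is invertible. So the $\partial_k$ are the partial derivatives in new variables obtained from $w$ by an $\cO$-linear substitution.

Write the class of $\theta_m$ as $\sum_k\theta^k$ with $\theta^k\in E_k[w]$. Equation \eqref{closed} says that
\[
 \xi_k\wedge\partial_k\theta^k=0,\qquad
 \xi_j\wedge\partial_j\theta^k+\xi_k\wedge\partial_k\theta^j=0\quad(j\ne k).
\]
Wedge the second identity with $\xi_k$. Since $a_j$ is not a zero divisor modulo $I_1$, we get $\xi_k\wedge\partial_j\theta^k=0$. So all partial derivatives of $\xi_k\wedge\theta^k$ vanish. This form is homogeneous of degree $m\ge1$ in $w$, hence zero.

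The sequence $a_k,b_k$ is regular modulo $I_1$, so (K) gives $\theta^k=\chi_k\xi_k$. The second identity becomes $(\partial_j\chi_k-\partial_k\chi_j)\,\xi_j\wedge\xi_k=0$, whence $\partial_j\chi_k=\partial_k\chi_j$. Therefore $\chi_k=\partial_k\chi$ for a polynomial $\chi$ that is homogeneous of degree $m+1$ in $w$. Any homogeneous lift of $\chi$ to $\cO[w]$ serves as $\Phi_{m+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{map}]
By Lemma \ref{convergence} in the appendix, the successive solutions can be chosen so that all five series converge. We regard them as germs in $(z,\hat t_1)$.

Write $z=(u,v)$, with linear coordinates $u$ on $V_1$ and $v$ on $V_2\oplus\dots\oplus V_n$. The common kernel of $\mu$ and $\nu$ has a frame $\partial/\partial v_k+\eta_k$, where $\eta_k$ is tangent to $V_1$ and $\eta_k(0)=0$. By \eqref{goal}, these fields annihilate $\Phi$. We integrate them along rays, as in Rossi's lemma \cite{Ro}. Solve
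\[
 \zeta'(s)=\sum_kv_k\,\eta_k(\zeta(s),sv,\hat t_1),\qquad\zeta(0)=u .
\]
Then $\Phi(\zeta(1),v,\hat t_1)=\Phi(u,0,\hat t_1)$, and the map $(u,v,\hat t_1)\mapsto(\zeta(1),v,\hat t_1)$ is tangent to the identity. Let $Z$ be the first component of its inverse, and put $P_1(u,\hat t_1)=\Phi(u,0,\hat t_1)$. Then $\Phi=P_1(Z,\hat t_1)$. Setting $w=0$ gives
\[
 f_1=P_1(z_1,f_2,\dots,f_n),\qquad\text{where }z_1=Z(z,f_2,\dots,f_n).
\]
The linear part of $z_1$ in $z$ is $u$. By \eqref{initial}, $P_1$ and its first derivatives in $(u,\hat t_1)$ vanish at $0$.

Doing this for every index gives a coordinate system $z_1,\dots,z_n$ in which $t=F(z)$ solves $t_i=P_i(z_i,\hat t_i)$. It remains to check that $P_i(\cdot,0)$ has an isolated critical point at $\tau=0$. Otherwise it is critical, and zero, along a curve through the origin. At the points with $z_i$ on this curve and all other $z_j=0$, we have $F=0$ and $dF=0$. This contradicts finite multiplicity.
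\end{proof}

\subsection{Normalizing the symplectic form}

We need the following finiteness theorem \cite{Te}. For a real analytic map on a compact semianalytic set, there is a constant $L$ such that any two points in a connected component of a fiber are joined, within that fiber, by a path of length at most $L$.

\begin{proposition}\label{form}
The coordinates and the separation data in Proposition \ref{map} can be chosen so that $\omega=\omega_0$.
\end{proposition}

\begin{proof}
Whenever $t$ labels a fiber, we understand that $\tau$ is adjoined to it. Choose small closed Milnor balls $B_i\subset\C^2$ for the functions $P_i(\cdot,0)$, and a primitive $\beta$ of $\omega$ near $\prod B_i$. For small $t$, the fiber of $F$ in $\prod B_i$ is the product of the curves $C_i(t)\subset B_i$ of \eqref{curves}. For $t$ outside a proper analytic subset $\Delta$, these curves are Milnor fibers, so they are smooth and connected.

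Choose holomorphic sections $s_i(t)\in C_i(t)$ through smooth interior points of $C_i(0)$. Define
\[
 \rho_i(z)=\bigl(s_1(t),\dots,s_{i-1}(t),z_i,s_{i+1}(t),\dots,s_n(t)\bigr),\quad t=F(z),
\]
and put $\beta_i=\rho_i^*\beta$. Since $t_i=P_i(z_i,\hat t_i)$, the form $\beta_i$ is the pullback of a $1$-form in the variables $(z_i,\hat t_i)$.

The fibers are Lagrangian and each $\rho_i$ preserves them. So $\gamma=\beta-\sum\beta_i$ is closed on every fiber over $t\notin\Delta$. The first homology of such a fiber is generated by loops in a single factor, based at $s(t)=(s_1(t),\dots,s_n(t))$. A loop in the $i$-th factor is fixed by $\rho_i$ and collapsed by every other $\rho_j$. Hence $\gamma$ has no periods, and
\[
 S(z)=\int_{s(F(z))}^z\gamma,
\]
integrated within the fiber, is holomorphic off $F^{-1}(\Delta)$. The finiteness theorem shows that $S$ is bounded. By Riemann's extension theorem it is holomorphic near $0$.

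The form $\gamma-dS$ vanishes on the fibers. Off the critical set of $F$ it therefore equals $\sum c_j\,df_j$, for unique holomorphic functions $c_j$. By Proposition \ref{split} the critical set is $\bigcup_i\{a_i=b_i=0\}$, which has codimension two. So the $c_j$ extend by Hartogs' theorem, and
\begin{equation}\label{decomposition}
 \beta=\sum_i\beta_i+dS+\sum_jc_j\,df_j .
\end{equation}

Let $\kappa_i(z_i,\hat t_i)\,dx_i\wedge dy_i$ be the differential of $\beta_i$ at fixed $\hat t_i$. Since $dF(0)=0$, equation \eqref{decomposition} gives $\omega(0)=\sum\kappa_i(0)\,dx_i\wedge dy_i$. So $\kappa_i(0)\ne0$. Replace $x_i$ by $\int_0^{x_i}\kappa_i(x,y_i,\hat t_i)\,dx$, evaluated at $t=F(z)$. In the new coordinates $F$ is again a separated system.

At fixed $\hat t_i$ the form $\beta_i-x_i\,dy_i$ is now closed. It is therefore the sum of an exact form and a combination of the $df_j$. Thus $\omega=\omega_0+\sum dc_j'\wedge df_j$ for some $c_j'\in\cO$, and Lemma \ref{moser} completes the proof.
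\end{proof}

\section{Proof of the main theorem}

Parts (1) and (3) follow from Lemma \ref{converse} and Propositions \ref{map} and \ref{form}. Part (2) was proved in Section \ref{uniqueness}.

For (4), complex conjugation permutes the planes $V_i$, and this defines $i\mapsto\bar\imath$. The normalization \eqref{projections} is unique, so conjugation takes $f_i$ to $f_{\bar\imath}$. We check that the three steps of Section \ref{existence} can be carried out compatibly. For a pair $i\ne\bar\imath$, we always make the choices for one index and take their conjugates for the other.

In Proposition \ref{split}, choose the $R_{f_i}$, the numbers $\lambda_i$ and the frames compatibly. The corrections in the inductive step are solutions of linear congruences. For $j=\bar\jmath$ we can therefore average them with their conjugates. Compatible solutions of the final equations are the real solutions of a real analytic system, and Artin's theorem holds over $\R$.

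In Proposition \ref{map}, suppose that $i=\bar\imath$, and replace the other integrals by a real basis of their span. Equations \eqref{step} are then linear equations with real coefficients, so they have real solutions. In the appendix we use real coordinates and replace the operators $\sigma,\sigma'$ by their real parts. The resulting $z_i$ and $P_i$ are real.

In Proposition \ref{form}, the sections $s_i$ may fail to be real. We take $\beta$ real and average \eqref{decomposition} with its conjugate. This gives a decomposition of the same kind in which conjugation takes $\beta_i$ to $\beta_{\bar\imath}$. The remaining changes of coordinates then commute with conjugation. \qed

\appendix

\section{Convergence of the recursion}

For $h=\sum h_\alpha(z,\tau)^\alpha$ and a polyradius $\rho$, put $|h|_s=\sum|h_\alpha|(s\rho)^\alpha$. For tuples, forms and polynomials in $w$, add the norms of all coefficients. These norms are submultiplicative, and
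\begin{equation}\label{cauchy}
 |dh|_s\le C\,\frac{|h|_{s'}}{s'-s}\qquad(s<s'\le1).
\end{equation}

We use Malgrange's theorem on privileged neighborhoods \cite[\S1 and Appendix]{Mal}. Given finitely many $\cO$-linear maps $u$ between free modules of finite rank, there are $\C$-linear maps $\sigma$ with $u\sigma u=u$, and arbitrarily small polyradii $\rho$, such that $|\sigma h|_s\le C|h|_s$ for all $h$ and all $s\in[\frac12,1]$. Below, $C$ denotes constants that are independent of $m$ and $s$.

\begin{lemma}\label{convergence}
Equation \eqref{goal} has a convergent solution with the initial terms \eqref{initial}.
\end{lemma}

\begin{proof}
Consider the $\cO$-linear maps
\[
 u'(p,q,\mu,\nu)=p\e_1+q\e_1'+a_1\mu+b_1\nu,\qquad
 u(\psi,p,q,\mu,\nu)=\sum_{j\ge2}\psi_j\,df_j+u'(p,q,\mu,\nu).
\]
The image of $u'$ is $K$. Choose $\sigma$, $\sigma'$ and $\rho$ by Malgrange's theorem, with $\rho$ so small that the $df_j$ and the initial terms have finite norm at $s=1$. Apply $\sigma$ and $\sigma'$ to polynomials in $w$ coefficient by coefficient.

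Suppose that \eqref{step} has been solved in degrees less than $m$. By Lemma \ref{solve}, $\theta_m\equiv\delta\chi$ modulo $K[w]$ for some $\chi$ homogeneous of degree $m+1$. In particular the coefficients of $\theta_m$ lie in the image of $u$. Let $\psi$ be the first component of $\sigma\theta_m$.

The classes of $df_2,\dots,df_n$ in $\Omega^1/K$ are linearly independent over $\cO/I_1$, because those of $\xi_2,\dots,\xi_n$ are. Hence $\psi_j\equiv\partial\chi/\partial w_j$ modulo $I_1$. Define
\[
 \Phi_{m+1}=\frac1{m+1}\sum_{j\ge2}w_j\psi_j,\qquad
 (p_m,q_m,\mu_m,\nu_m)=\sigma'(\delta\Phi_{m+1}-\theta_m).
\]
Euler's identity gives $\Phi_{m+1}\equiv\chi$ modulo $I_1$. So $\delta\Phi_{m+1}-\theta_m\in K[w]$, and \eqref{step} holds.

To estimate these terms, put
\[
 n_m(s)=(m+1)|\Phi_{m+1}|_s+|(p_m,q_m,\mu_m,\nu_m)|_s,\qquad
 N_m=\sup_{1/2\le s<1}(1-s)^m\,n_m(s).
\]
Since $|\delta\Phi_{m+1}|_s\le C(m+1)|\Phi_{m+1}|_s$, we have $n_m(s)\le C|\theta_m|_s$. Apply \eqref{cauchy} with $s'=s+(1-s)/(m+1)$. This gives
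\[
 |d\Phi_m|_s\le\frac{C(m+1)}{1-s}\cdot\frac{N_{m-1}}{m\,(1-s')^{m-1}}\le\frac{C'N_{m-1}}{(1-s)^m}.
\]
From \eqref{theta} we obtain
\[
 N_m\le C\Bigl(N_{m-1}+\sum_{0<k<m}N_kN_{m-k}\Bigr).
\]
The series $\sum_{m\ge1}N_mx^m$ is thus majorized by the solution of $y=C\bigl(x(N_0+y)+y^2\bigr)$ with $y(0)=0$. That solution is analytic by the implicit function theorem. So $N_m$ grows at most geometrically, and the five series converge near the origin.
\end{proof}

\end{document}
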